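# Does a domain wall emit gravitational waves beyond the first order?

Claude

*Autonomous unpublished manuscript*

### — Nonlinear treatment without symmetry —

## Abstract

Exact solutions of the Einstein equations containing a thin domain wall of positive tension are investigated. The spacetime is spatially closed, has dimension four or higher, and may have different vacuum energies on the two sides. No symmetry or smallness is assumed. Under growth conditions at the past end of the wall, it is shown that if no gravitational waves come in, both sides have constant curvature and the wall is undeformed at all times. More generally, the curvature is bounded by the incident amplitude raised to any power less than one. In four dimensions, for a wall that is asymptotically de Sitter in the past, emission beginning with a discontinuity of the curvature is also excluded.

## 1 Introduction

A domain wall whose gravity is neglected can oscillate freely [1], and its gravitational radiation is commonly estimated by inserting such a motion into the quadrupole formula [2]. Kodama, Ishihara and Fujiwara [3] tested this picture on the Vilenkin–Ipser–Sikivie (VIS) solution [4], which consists of two copies of the Minkowski region inside a timelike hyperboloid. They solved the linearized Einstein equations with the junction conditions and found that the wall moves only in response to incident waves. Ishibashi and Ishihara [5] obtained the same result for a vacuum bubble in de Sitter space. Ishibashi and Tanaka [6] extended it to higher dimensions and explained how the motion of a test wall reappears at weak coupling.

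These results are of first order and rest on separation of variables. They leave open whether a wall can radiate through nonlinear effects or at finite amplitude. The nonlinear results known to us answer other questions. Nakamura [7] showed that a collapsing cylindrical wall radiates. Fournodavlos and Smulevici [8] proved local well-posedness for an umbilic boundary, which describes a reflection symmetric wall. The theorems which deduce flatness from the absence of radiation [9, 10] concern spacetimes without a wall.

In the present paper we prove that the conclusion of Ref. [3] holds for the full Einstein equations, and we give a quantitative version of it. The main obstacle is that the wall has no beginning. The region which it cannot influence contains no Cauchy surface, and the domain of dependence of that region contains no point of the wall. Uniqueness for the Cauchy problem therefore cannot stop an oscillation from entering through the past end of the wall.

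We overcome this in two steps. First, an estimate which runs sideways, from the horizon of the wall towards the wall, shows that without incident waves the curvature decays at the past end faster than any power. Second, an energy identity for the coupled system shows that such a field vanishes.

Several ingredients are borrowed. The relation between the shape of the wall and the jump of the Weyl tensor is due to Battye, Carter, Mennim and Uzan [11]. The quadratic tensors that we use are superenergy tensors in the sense of Senovilla [12]. The treatment of the extrinsic curvature as a hyperbolic field on a timelike boundary goes back to Friedrich and Nagy [13].

The paper is organized as follows. Section 2 specifies the geometry and the conditions at the past end. Section 3 derives the equations for the curvature and the energy identity. Section 4 applies them to global solutions and proves the two theorems. Section 5 discusses their meaning and limits. The Appendix relates our notion of incident waves to the radiation field.

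The spacetime dimension is $d+1\ge4$, the signature is $(-,+,\dots,+)$, and spheres have positive curvature. Indices $a,b,\dots$ refer to the spacetime, $i,j,\dots$ to the wall, and $A,B,\dots$ to spatial sections of the wall. The constant $C$ may change from line to line.

## 2 Spacetime Geometry

### 2.1 Junction conditions

The spacetime $M$ consists of two regions $M_\pm$ with a common timelike boundary $\Sigma$. On each side the metric is smooth up to $\Sigma$ and satisfies the vacuum Einstein equations with a cosmological constant. Thus

$$R_{abcd}=W_{abcd}+H_\pm^2(g_{ac}g_{bd}-g_{ad}g_{bc}),\tag{2.1}$$

where $W$ is the Weyl tensor and the constants $H_\pm^2$ may have either sign. The Bianchi identities give

$$\nabla_{[a}W_{bc]ef}=0,\qquad \nabla^aW_{abef}=0.\tag{2.2}$$

Let $n$ be the unit normal to $\Sigma$ pointing into $M_+$. Let $q$ be the induced metric, $D$ its covariant derivative, and $K_{ij}=-\nabla_in_j$. With $[Q]=Q_+-Q_-$, Israel's conditions [14] for a wall of pure tension are

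$$[q_{ij}]=0,\qquad [K_{ij}]=2\lambda q_{ij},\tag{2.3}$$

where $\lambda>0$ is constant. We can therefore write

$$(K_{ij})_\pm=\sigma_{ij}+(k\pm\lambda)q_{ij},\qquad \sigma^i{}_i=0.\tag{2.4}$$

The shear $\sigma_{ij}$ is common to both sides and measures the deformation of the wall.

We assume that $M$ is spatially closed, in the following sense. There is a continuous function $t$, smooth on each side with timelike gradient, such that every slab $t_1\le t\le t_2$ is compact. Its level sets are denoted by $S_t$.

We also fix a future-directed unit timelike field $u$ which is smooth on each side, tangent to $\Sigma$, and continuous there. The norm $|\cdot|_h$ refers to the positive definite metric $h=g+2u\otimes u$.

### 2.2 The past end of the wall

Let $P$ be the set of events outside the closure of the causal future of $\Sigma$. In the VIS solution it is the region $t<-r$ of each Minkowski copy. We say that there are **no incident waves** if $W=0$ in $P$. The Appendix shows that in four dimensions, with a regular past infinity, this follows from the vanishing of the incoming radiation field.

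The region between $P$ and the early part of the wall is described on each side by a wedge

$$\Delta_\pm=\{0<U\le1,\ 0\le V\le U\}\times Z,$$

where $Z$ is a closed manifold, not necessarily connected. There we write

$$g=\Omega^{-2}\hat g,\qquad \hat g=-dU\,dV+\gamma_{AB}(dz^A-b^AdU)(dz^B-b^BdU).\tag{2.5}$$

Both $U$ and $V$ increase to the future. The wall is $V=U$, and the two functions $U$ agree on it. By (2.3), the two functions $\Omega$ then agree on it as well. The past end is $U\to0$.

We use the frame

$$e_U=\partial_U+b^A\partial_A,\qquad e_V=\partial_V,\qquad e_A=\partial_A.$$

Components in this frame are regarded as tensors on $Z$. They are measured by a fixed metric $\gamma_0$, with norm $|\cdot|$ and covariant derivative $\partial_z$. The symbol $\partial$ stands for any of $\partial_U,\partial_V,\partial_z$.

We call the past end **tame** if the following three conditions hold.

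**(T1)** In $\Delta_\pm$,
$$C^{-1}\gamma_0\le\gamma\le C\gamma_0,\qquad |b|\le C,\qquad |\partial\gamma|+|\partial b|+|\partial\ln\Omega|\le C/U,$$
and $|\ln\Omega|\le C$ on $U=1$.

**(T2)** There are $p\ge0$ and $0\le\theta<1$ such that, in $\Delta_\pm$ and for every $j\ge0$,
$$|\partial_z^jW|\le C_jU^{-p-\theta j}.$$

**(T3)** The horizon $V=0$ lies on the boundary of $P$. At $U=1$ the chart extends to a collar $-c\le V<0$ in $P$, and $|\partial_V^jW|\le C_j$ for $U=1$, $-c\le V\le1$. Some slab $M_0$ of positive thickness is covered by $P$ and the parts $U\ge U_0>0$ of the wedges.

For a single smooth spacetime the bounds on $U=1$ are automatic. They are recorded in order to have uniform constants.

The symmetric solutions are given, with $\gamma_0$ the unit sphere, by

$$b=0,\qquad \gamma=\cos^2\tfrac{U-V}2\,\gamma_0,\qquad \Omega_\pm=\alpha\left(\sin\tfrac{U+V}2+c_\pm\sin\tfrac{U-V}2\right),$$

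where $H_\pm^2=\alpha^2(1-c_\pm^2)$ and $\alpha(c_++c_-)=2\lambda$. They are tame when $c_\pm>-1$. The VIS solution has $c_\pm=1$, and the other values give the thin-wall bubbles of Coleman and De Luccia [15].

More generally, (T1) and (T2) hold whenever $\hat g$ and $\Omega$ extend smoothly to $U=V=0$, with $\hat g$ nondegenerate and $\Omega$ comparable to $U$. This is the case, for example, for a spherical wall which comes in from infinity and encloses Schwarzschild regions.

We deliberately do not assume such smoothness. It would give $|W|_h=O(U^2)$, and hence $|\sigma|_h=O(U^2)$ by (3.3) below. A free oscillation of a test wall generically has $|\sigma|_h$ of order $U$, so it would be excluded from the outset. Our conditions allow it. They let the curvature grow like any power, and they require no closeness to a symmetric solution. The condition $\theta<1$ says that the angular scale of the disturbance eventually exceeds $U$, which is the angular size of the wall's Hubble radius in the examples above.

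Finally, we define the **incident amplitude**

$$\varepsilon=\max\Big\{\sup_{V=0}U^p|W|,\ \sup_{\rm collar}|W|,\ \sup_{M_0\cap P}|W|_h\Big\}.\tag{2.6}$$

It involves only the closure of $P$, and it vanishes when there are no incident waves.

## 3 Curvature Equations

In this section we show that $W$ and $\sigma$ obey a closed homogeneous system with a positive energy. The coefficients are those of the exact metric, so nothing is linearized.

### 3.1 Junction conditions for the Weyl tensor

On $\Sigma$ put $E_{ij}=W_{ninj}$ and $B_{ijk}=W_{ijkn}$, where the index $n$ denotes contraction with the normal. Since $W$ is trace-free,

$$q^{ik}W_{ijkl}=-E_{jl},\qquad E^i{}_i=0,\qquad q^{jk}B_{ijk}=0.\tag{3.1}$$

By the Gauss equation, the curvature of $q$ is $R_{ijkl}+K_{ik}K_{jl}-K_{il}K_{jk}$. This is the same on both sides. Inserting (2.1) and (2.4), we get

$$[W_{ijkl}]=-2\lambda(q_{ik}\sigma_{jl}+q_{jl}\sigma_{ik}-q_{il}\sigma_{jk}-q_{jk}\sigma_{il})-([H^2]+4\lambda k)(q_{ik}q_{jl}-q_{il}q_{jk}).\tag{3.2}$$

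The double trace gives $k=-[H^2]/4\lambda$. Hence $k$ is constant and the last term is absent. The single trace then gives the relation of Ref. [11],

$$[E_{ij}]=2(d-2)\lambda\,\sigma_{ij}.\tag{3.3}$$

Since $k$ is constant, the Codazzi equation and its trace read, on either side,

$$D_i\sigma_{jk}-D_j\sigma_{ik}=-B_{ijk},\qquad D^i\sigma_{ij}=0.\tag{3.4}$$

In particular $[B_{ijk}]=0$.

### 3.2 Energy identity

Define

$$T_{ab}=\tfrac12h^{ee'}h^{ff'}\left(W_{acef}W_b{}^c{}_{e'f'}-\tfrac14g_{ab}W_{cc'ef}W^{cc'}{}_{e'f'}\right),$$

$$s_{ik}=h^{jl}\left(\sigma_{ij}\sigma_{kl}-\tfrac12q_{ik}\sigma_{mj}\sigma^m{}_l\right),$$

and the currents $J^a=-T^a{}_bu^b$ and $I^i=-s^i{}_ku^k$.

Take an orthonormal frame with $e_0=u$. Then $T$ is the sum of the Maxwell stress tensors of the two-forms $W_{\cdot\cdot ef}$ with $e<f$. Likewise $s$ is the sum of the stress tensors of the one-forms $\sigma_{\cdot j}$. Both satisfy the dominant energy condition. Hence $J$ and $I$ are future-directed and causal, with densities $|W|_h^2/8$ and $|\sigma|_h^2/2$ relative to $u$.

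In the divergence of $J$, the terms containing $\nabla W$ cancel by (2.2), exactly as for a Maxwell field. Only derivatives of $u$ remain, so

$$|\nabla_aJ^a|\le C|\nabla u|_h|W|_h^2.\tag{3.5}$$

On the wall use an orthonormal frame $(u,e_A,n)$. In frame sums below, all terms are added with positive sign. From (3.4),

$$D_iI^i=-\Phi-s^{ik}D_iu_k-(D^ih^{jl})\left(\sigma_{ij}\sigma_{kl}-\tfrac12q_{ik}\sigma_{mj}\sigma^m{}_l\right)u^k,\tag{3.6}$$

where

$$\Phi=\sum_{A,j}\sigma_{Aj}B_{0Aj}.$$

The last two terms of (3.6) are bounded by $C|\nabla u|_h|\sigma|_h^2$. The term $\Phi$ contains the trace of $W$ on the wall and is not controlled by the energy.

Now we show that $\Phi$ is cancelled by the bulk flux. Splitting the pair $ef$ into tangential and normal parts, we find

$$J\cdot n=-\tfrac12\sum_{A,e,f}W_{nAef}W_{0Aef}=\tfrac12\sum_{A,j,k}B_{jkA}W_{0Ajk}+\sum_{A,j}E_{Aj}B_{0Aj}.$$

Since $B$ is continuous, (3.3) shows that the jump of the second sum is $2(d-2)\lambda\Phi$. By (3.2), the jump of the first is

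$$2\lambda\Big(\sum_{A,k}B_{0kA}\sigma_{Ak}-\sum_{A,j}B_{jAA}\sigma_{0j}\Big).$$

The last relation in (3.1) gives $\sum_AB_{jAA}=B_{j00}$. The bracket is therefore

$$\sum_{A,A'}B_{0AA'}\sigma_{AA'}+\sum_AB_{0A0}\sigma_{A0}=\Phi.$$

Hence

$$[J\cdot n]=2(d-1)\lambda\,\Phi.\tag{3.7}$$

For a spacelike slice $S$, define

$$\mathcal E(S)=(\text{flux of }J\text{ through }S)+2(d-1)\lambda\,(\text{flux of }I\text{ through }S\cap\Sigma).\tag{3.8}$$

Because $\lambda>0$, this is comparable on compact sets to $\int_S|W|_h^2+\lambda\int_{S\cap\Sigma}|\sigma|_h^2$.

Apply the divergence theorem in $M_+$, in $M_-$ and in $\Sigma$. The bulk energy gains $\int_\Sigma[J\cdot n]$, and by (3.6) and (3.7) the wall energy loses the same amount. Thus, between two slices,

$$\mathcal E(S_2)-\mathcal E(S_1)=(\text{net inflow through other boundaries})+O\Big(\int|\nabla u|_h|W|_h^2+\lambda\int_\Sigma|\nabla u|_h|\sigma|_h^2\Big).\tag{3.9}$$

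A slab has no other boundaries. Writing $\mathcal E(t)=\mathcal E(S_t)$, Gronwall's inequality gives

$$\mathcal E(t_2)\le C\,\mathcal E(t_1)\tag{3.10}$$

for any two times in a fixed slab, in either order.

### 3.3 Transport equations

In a wedge, write $F_{ab}$ for $W_{abef}$ and $\nabla_aF_{bc}$ for $\nabla_aW_{bcef}$, suppressing the last pair of indices. Since $\hat g^{UV}=-2$, Eq. (2.2) gives

$$\begin{aligned}
\nabla_VF_{UA}&=\tfrac14\gamma^{BB'}\nabla_BF_{B'A}+\tfrac12\nabla_AF_{UV},&
\nabla_VF_{UV}&=\tfrac12\gamma^{AB}\nabla_AF_{BV},\\
\nabla_UF_{VA}&=\tfrac14\gamma^{BB'}\nabla_BF_{B'A}-\tfrac12\nabla_AF_{UV},&
\nabla_VF_{AB}&=\nabla_AF_{VB}-\nabla_BF_{VA}.
\end{aligned}\tag{3.11}$$

Collect the components, for all $e,f$, into

$$X=(F_{UA},F_{UV},F_{AB}),\qquad Y=(F_{VA}).$$

By (T1) the connection coefficients in our frame are $O(1/U)$. Hence

$$\begin{aligned}
|\partial_VX|&\le C\big(|\partial_zX|+|\partial_zY|+U^{-1}(|X|+|Y|)\big),\\
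|e_UY|&\le C\big(|\partial_zX|+U^{-1}(|X|+|Y|)\big).
\end{aligned}\tag{3.12}$$

The second inequality contains no angular derivative of $Y$ on its right side.

To handle angular derivatives we use the Landau–Kolmogorov inequality $\|G\|_{C^1}\le C\|G\|^{1-1/j}\|G\|_{C^j}^{1/j}$ for a tensor $G$ on $Z$, where $\|\cdot\|$ is the supremum over $Z$. With Young's inequality and (T2), it gives for $G=X,Y,W$, every $j\ge2$ and every $\mu>0$,

$$\|\partial_zG\|\le\mu\|G\|+C_j'\,\mu^{1-j}U^{-p-\theta j}.\tag{3.13}$$

The coefficient of $\mu\|G\|$ does not depend on $j$.

## 4 Global Solutions

### 4.1 Behavior near the past end

We first show that smallness on the horizon is transmitted to the early part of the wall.

**Lemma.** *There are $\beta$ and $m_0$, depending only on $p$ and (T1), with the following property. If $m\ge m_0$ is an integer, $0<\delta\le1/2$ and $\varepsilon\le\delta^m$, then*

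$$|W|\le C(V+\delta)^{m-1/2}U^{-\beta}\qquad\text{in }\Delta_\pm\cap\{U\ge\delta\},\tag{4.1}$$

*where $C$ may depend on $m$ but not on $\delta$.*

*Proof.* Put $v=V+\delta$, so that $v\le2U\le2$ in the region considered.

On the horizon, $|W|\le\delta^mU^{-p}$. On $U=1$ and for $0\le V\le c/m$, the $m$-th finite difference satisfies

$$\Big|\sum_{l=0}^m(-1)^l\binom ml W\big(1,(1-l)V\big)\Big|\le C_mV^m.$$

All terms with $l\ge1$ are evaluated in the closed collar. Hence $|W(1,V)|\le2^m\varepsilon+C_mV^m$. After enlarging the constant, $|W|\le Cv^m$ on all of $U=1$.

In (3.13) choose $\mu=(Uv)^{-1/2}$, which satisfies $U^{-1}\le\sqrt2\,\mu$. Since $v/2\le U\le1$, the remainder is at most

$$C\,v^{\min\{(j-1)/2,\ (1-\theta)j-1-p\}}.$$

As $\theta<1$, this is at most $Cv^m$ for $j$ large enough.

Let $x(U,V)=\|X\|$ and $y(U,V)=\|Y\|$. We integrate the first inequality of (3.12) from the horizon. We integrate the second backwards from $U=1$ along the curves of $e_U$, on which $V$ is constant. Both paths stay in the region. With $v'=V'+\delta$, the result is

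$$x(U,V)\le Cv^mU^{-p}+C_0\int_0^V\frac{(x+y)(U,V')}{\sqrt{Uv'}}\,dV',$$

$$y(U,V)\le Cv^m+C_0\int_U^1\left(\frac{x(U',V)}{\sqrt{U'v}}+\frac{y(U',V)}{U'}\right)dU'.$$

Here $C_0$ depends only on (T1), and in particular not on $m$.

Set $\beta=\max(p,4C_0)$, and define

$$\xi=\sup\frac{x}{v^mU^{-\beta-1/2}},\qquad \zeta=\sup\frac{y}{v^{m-1/2}U^{-\beta}}.$$

These are finite because the region is compact and $v\ge\delta$. We have

$$x+y\le\sqrt2(\xi+\zeta)v^{m-1/2}U^{-\beta}.$$

Performing the two integrals gives

$$\xi\le C+\frac{\sqrt2C_0}{m}(\xi+\zeta),\qquad \zeta\le C+\frac{C_0}{\beta}(\xi+\zeta).$$

For $m\ge6C_0$ the two coefficients add up to less than $1/2$. Hence $\xi+\zeta\le C$, which is (4.1). ∎

The point of the lemma is that $m$ is arbitrary while $\beta$ is fixed. On the wall, where $V=U$, the factor $V^m$ turns into decay towards the past end.

### 4.2 Absence of spontaneous emission

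We can now state the main result.

**Theorem 1.** *Let $(M,g)$ be a spacetime as in section 2.1 with a tame past end.*

*(a) If there are no incident waves, then $W=0$ on $M$ and $\sigma=0$ on $\Sigma$. Both sides and the wall have constant curvature. For $H_\pm=0$ the spacetime is locally isometric to the VIS solution.*

*(b) If $\varepsilon\le1$, then for every $\eta>0$ and every $t$,*

$$\mathcal E(t)\le C\,\varepsilon^{2-\eta}.\tag{4.2}$$

*The constant is uniform over any family for which $d$, $\lambda$ and the constants in (T1)–(T3) are fixed, provided that $g$, $u$, the time function and the charts stay in a compact set in $C^1$ on each side of a slab containing $M_0$ and $S_t$.*

*Proof.* In the wedges we use the time function $\tau=(U+V)/2$ and the field $u=\Omega(e_U+e_V)$. This field is the unit normal to the $\tau$ slices, whose lapse is $1/\Omega$. On $\Sigma$ it is the unit normal, within $\Sigma$, to the sections $U=\text{const}$. It is therefore tangent to the wall and continuous, and (3.9) applies. Let $\mathcal E_\Delta(\tau)$ be the energy of a $\tau$ slice of the two wedges.

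Condition (T1) gives $|\nabla u|_h\le C\Omega/U$, and $U\ge\tau$. The error term in (3.9) is thus at most $C_1\int\mathcal E_\Delta\,d\tau/\tau$. Integrating (T1) also shows that $\Omega$ and $\Omega^{-1}$ are bounded by a fixed power of $1/U$.

Take $m\ge m_0$ and $\delta\le\delta_0:=\min(1/2,U_0/2)$ with $\varepsilon\le\delta^m$. Below, $\nu$ denotes exponents independent of $m$ and $\delta$.

On $\tau=\delta$ we have $\delta\le U\le2\delta$ and $V\le\delta$. The lemma bounds $W$ there, and (3.3) then bounds $\sigma$. Hence

$$\mathcal E_\Delta(\delta)\le C\delta^{2m-\nu}.$$

The region $\tau\ge\delta$ has two further boundaries. The inflow through the horizon is at most $C\varepsilon^2\delta^{-\nu}\le C\delta^{2m-\nu}$. The null hypersurface $U=1$ is a future boundary, so energy can only leave through it. Gronwall's inequality costs a factor of at most $\delta^{-C_1}$. After enlarging $\nu$, we obtain

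$$\mathcal E_\Delta(\tau)\le C\delta^{2m-\nu}\qquad(\delta\le\tau\le1).\tag{4.3}$$

The slab $M_0$ meets the wedges only where $\tau\ge U_0/2\ge\delta$. On the rest of $M_0$, which lies in $P$ and does not meet the wall, $|W|_h\le\varepsilon$. Integrating (4.3) over $\tau$, we get

$$\int_{M_0}|W|_h^2+\lambda\int_{M_0\cap\Sigma}|\sigma|_h^2\le C\delta^{2m-\nu}.$$

Some slice $S_t$ in $M_0$ therefore has energy at most $C\delta^{2m-\nu}$. By (3.10),

$$\mathcal E(t)\le C\delta^{2m-\nu}\qquad\text{for every }t.\tag{4.4}$$

If $\varepsilon=0$, fix $m>\nu/2$ and let $\delta\to0$. Then $W=0$ and $\sigma=0$. By (2.1), (2.4) and the Gauss equation, the two sides and the wall have constant curvature. For $H_\pm=0$ we have $k=0$ and $K_\pm=\pm\lambda q$. Each side is then locally the inside of a hyperboloid of radius $1/\lambda$. This proves (a).

For (b), fix $m\ge\max(m_0,\nu/\eta)$. If $0<\varepsilon\le\delta_0^m$, put $\delta=\varepsilon^{1/m}$ in (4.4). If $\delta_0^m<\varepsilon\le1$, then (T2), (2.6) and (3.3) bound the energy in $M_0$ by a constant, and (4.2) follows from (3.10). ∎

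### 4.3 Wave fronts in four dimensions

Theorem 1 uses smoothness of the metric across the horizon. One may suspect that a spontaneously emitted wave would start there with a sharp front. We now exclude this in four dimensions when the wall is asymptotically de Sitter, in the weak sense that

$$\begin{aligned}
|\partial\gamma|+|\partial b|+|\partial_z\ln\Omega|&\le CU^{-\theta}&&\text{in }\Delta_\pm,\\
|(e_U+e_V)\ln(\Omega/U)|&\le CU^{-\theta}&&\text{on }\Sigma.
\end{aligned}\tag{4.5}$$

These conditions still allow $|\sigma|_h$ of order $U$.

Suppose that the metric is only $C^{1,1}$ across the horizon, and smooth on either side of it. Then $Y$ may jump, but (3.11) prevents $X$ from jumping. The absence of incident waves therefore gives $X=0$ on the wedge side of the horizon. This also says that no energy flows through the horizon, because $T_{ab}e_U^au^b$ is a positive definite quadratic form in $X$ alone.

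**Theorem 2.** *Let $d=3$. Let the metric be smooth in $\Delta_\pm$, up to $V=0$ from within, and satisfy (T1), (T2) and (4.5). If $X=0$ on $V=0$, then $W=0$ and $\sigma=0$ throughout $\Delta_\pm$. No condition on $Y$ at the horizon is needed.*

*Proof.* By (4.5) and (T1), $\Omega$ is comparable to $U$. In four dimensions $\phi_{abcd}=\Omega W_{abcd}$ satisfies (2.2) with respect to $\hat g$. Thus (3.12) holds for $\phi$, with $U^{-1}$ replaced by $U^{-\theta}$.

Fix $\theta<\theta'<1$. Taking $\mu=U^{-\theta'}$ and $j$ large in (3.13), we get

$$\|\partial_z\phi\|\le CU^{-\theta'}\|\phi\|+C.$$

Put $f=\|\phi\|$. It is bounded on $U=1$, and the same integrations as in the lemma give

$$f(U,V)\le C+C\int_0^VV'^{-\theta'}f(U,V')\,dV'+C\int_U^1U'^{-\theta'}f(U',V)\,dU'.$$

Let $w=\exp[L(V^{1-\theta'}-U^{1-\theta'})]$. Each integral is at most $w\sup(f/w)/(L(1-\theta'))$. For large $L$ both can be absorbed, uniformly on the regions $U\ge\delta$. Hence $f\le C$.

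The transport equation in $V$ then shows that the $X$ components of $\phi$ are $O(U^{1-\theta'})$. Orthonormal components of $W$ are of size $\Omega^3|\phi|$, and $E_{00}=W_{n0n0}$ is a multiple of the $X$ component $W_{UVUV}$. From (3.3),

$$|W|_h+|\sigma|_h\le CU^3,\qquad |\sigma_{00}|\le CU^{4-\theta'}.\tag{4.6}$$

Next we use the currents $\Omega^{-3}J$ and $\Omega^{-3}I$, with $u=\Omega(e_U+e_V)$, and denote their energy by $\widetilde{\mathcal E}(\tau)$. The cancellation of $\Phi$ persists because $\Omega$ is continuous at the wall. As a vector density, $\Omega^{-3}J$ equals the current of section 3.2 formed from $\hat g$, $\phi$ and $e_U+e_V$. By (3.5) and (4.5), its divergence contributes at most $C\tau^{-\theta}\widetilde{\mathcal E}$ to $d\widetilde{\mathcal E}/d\tau$.

On the wall, (4.5) gives

$$D_iu_k=-\frac\Omega\tau(q_{ik}+u_iu_k),\qquad D_i\ln\Omega=-\frac\Omega\tau u_i,$$

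up to errors of norm $O(\Omega\tau^{-\theta})$. Insert these in (3.6) and use $\sum_A\sigma_{AA}=\sigma_{00}$. The second and third terms of (3.6) become $\Omega/\tau$ and $2\Omega/\tau$ times $\sum_j\sigma_{0j}^2$. Including the derivative of the weight, and omitting the same errors times $|\sigma|_h^2$, we find

$$\begin{aligned}
\Omega^3D_i(\Omega^{-3}I^i)+\Phi&=\frac{3\Omega}\tau\Big(\sum_j\sigma_{0j}^2-\tfrac12|\sigma|_h^2\Big)\\
&=\frac{3\Omega}{2\tau}\Big(\sigma_{00}^2-\sum_{A,B}\sigma_{AB}^2\Big)\le\frac\Omega\tau\cdot\frac34\sigma_{00}^2.
\end{aligned}$$

Here we used $\sum\sigma_{AB}^2\ge\sigma_{00}^2/2$. The same inequality shows that $\frac34\sigma_{00}^2\le\frac12|\sigma|_h^2$.

There is no inflow through the horizon, and the lapse is $1/\Omega$. Therefore

$$\frac{d\widetilde{\mathcal E}}{d\tau}\le C\tau^{-\theta}\widetilde{\mathcal E}+\frac{\mathcal E_{00}}\tau,\qquad \mathcal E_{00}:=4\lambda\int\Omega^{-3}\,\tfrac34\sigma_{00}^2\le\widetilde{\mathcal E},\tag{4.7}$$

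where the integral is over the section of the wall at time $\tau$.

That section has area $O(\tau^{-2})$, and the $\hat g$-volume of the slice is $O(\tau)$. Hence (4.6) gives $\widetilde{\mathcal E}=O(\tau)$ and $\mathcal E_{00}=O(\tau^{3-2\theta'})$. Since $\tau^{-\theta}$ is integrable, integration of (4.7) from $\tau=0$ improves the first bound to $\widetilde{\mathcal E}=O(\tau^{3-2\theta'})$.

Finally, using $\mathcal E_{00}\le\widetilde{\mathcal E}$ in (4.7), we get for $0<\tau_1<\tau$

$$\widetilde{\mathcal E}(\tau)\le C\frac\tau{\tau_1}\widetilde{\mathcal E}(\tau_1)\le C\tau_1^{2-2\theta'}.$$

Letting $\tau_1\to0$ proves the theorem. ∎

## 5 Discussion

We have shown that the absence of spontaneous emission found in Refs. [3, 5, 6] is a property of the exact theory. It does not depend on linearization, on spherical or reflection symmetry of the solution, or on the dimension. By time reversal, a spacetime with a tame future end and no outgoing waves also has $W=0$ and $\sigma=0$. Such a wall can neither absorb a wave completely nor oscillate without radiating.

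The estimate (4.2) also controls perturbation theory. Consider a smooth, uniformly tame family of solutions with parameter $\epsilon$, whose incident amplitude is $O(\epsilon^N)$. Taking $\eta$ small, we see that all Taylor coefficients of $W$ and $\sigma$ below order $N$ vanish. The case $N=2$ is the first-order statement for such families, and no emission appears at any higher order.

Self-gravity is essential. A test wall can have $\sigma\ne0$ in exact de Sitter space, where $W=0$. The proof fails for it because (3.3) no longer bounds $\sigma$ when $\lambda=0$. Accordingly our constants are not uniform as $\lambda\to0$, and there is no conflict with the weak coupling limit of Ref. [6].

Some regularity at the horizon is also needed. Ref. [3] exhibits linear solutions which vanish in $P$, but their master variable is discontinuous at the horizon and they are singular at the origin. Theorem 2 shows that in four dimensions, under (4.5), a mere jump of the curvature cannot start an emission.

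Our results have three limitations. First, the conditions at the past end are hypotheses, and we have not derived them from Cauchy data. Second, we do not know whether the loss $\eta$ in (4.2) can be removed. Third, the theorems do not decide whether a wall radiates when $P$ contains a mass, or when the wall is formed at a finite time. They therefore do not contradict the radiation from the collapsing wall of Ref. [7]. The case of a background with mass, raised at the end of Ref. [3], would require an estimate for the difference of two curved solutions.

## Appendix A Vanishing Radiation Field

In this appendix we recall why, for $d=3$ and $H_\pm=0$, the absence of incoming radiation implies $W=0$ in $P$. The argument is standard; see Ref. [9].

Assume that each component of $P$ has a smooth conformal extension in which past null infinity is the future light cone of a regular point $i^-$, and in which the rescaled Weyl tensor $\phi$ is smooth. Assume also that the causal past of each point of $P$, taken within the future of $i^-$, is compact and lies in the union of $P$ and the cone.

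Use a Newman–Penrose tetrad [16] which is parallel along the generators, with affine parameter $s$ measured from $i^-$. The radiation field is the component $\phi_0$. If $\phi_0,\dots,\phi_{j-1}$ vanish on the cone, the Bianchi equations tangent to it reduce to

$$\partial_s\phi_j=(5-j)\rho\,\phi_j,\qquad \rho=-s^{-1}+O(1),\qquad j=1,\dots,4.$$

Every nonzero solution diverges like $s^{j-5}$ at the vertex. Hence $\phi_0=0$ implies, by induction, that all of $\phi$ vanishes on the cone.

Now apply (3.5) to $\phi$ and the conformal metric in the causal past of a point of $P$. No energy enters through the cone, and energy can only leave through the future boundary. Gronwall's inequality gives $\phi=0$, and so $W=0$ in $P$.

## References

[1] J. Garriga and A. Vilenkin, Phys. Rev. D **44**, 1007 (1991).

[2] T. Vachaspati, A. E. Everett and A. Vilenkin, Phys. Rev. D **30**, 2046 (1984).

[3] H. Kodama, H. Ishihara and Y. Fujiwara, Phys. Rev. D **50**, 7292 (1994).

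[4] A. Vilenkin, Phys. Lett. B **133**, 177 (1983); J. Ipser and P. Sikivie, Phys. Rev. D **30**, 712 (1984).

[5] A. Ishibashi and H. Ishihara, Phys. Rev. D **56**, 3446 (1997); see also arXiv:gr-qc/9802036.

[6] A. Ishibashi and T. Tanaka, *Can a brane fluctuate freely?*, arXiv:gr-qc/0208006.

[7] K. Nakamura, *Does a Nambu-Goto wall emit gravitational waves?*, arXiv:gr-qc/0205031.

[8] G. Fournodavlos and J. Smulevici, *The initial boundary value problem in General Relativity: the umbilic case*, arXiv:2104.08851.

[9] H. Friedrich, Commun. Math. Phys. **103**, 35 (1986).

[10] J. Jia and P. Yu, *Remark on the nonlinear stability of Minkowski spacetime: a rigidity theorem*, arXiv:2304.03449.

[11] R. A. Battye, B. Carter, A. Mennim and J.-P. Uzan, *Einstein equations for an asymmetric brane-world*, arXiv:hep-th/0105091.

[12] J. M. M. Senovilla, Class. Quantum Grav. **17**, 2799 (2000).

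[13] H. Friedrich and G. Nagy, Commun. Math. Phys. **201**, 619 (1999).

[14] W. Israel, Nuovo Cimento B **44**, 1 (1966).

[15] S. Coleman and F. De Luccia, Phys. Rev. D **21**, 3305 (1980).

[16] E. Newman and R. Penrose, J. Math. Phys. **3**, 566 (1962).
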